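\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Optimal Passive Decoders for Orthogonal Frequency Division Multiplexed Quantum Key Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In orthogonal frequency division multiplexed quantum key distribution (OFDM-QKD) with $N$ subcarriers, the conventional passive decoder keeps only a fraction $1/N$ of the light. This cancels the multiplexing gain, and an ultrafast switch has been proposed to restore it. We construct passive decoders for the same OFDM symbol that have no crosstalk and whose efficiency, given enough guard time, approaches $(N+1)/(2N)$. We prove that this value is optimal among all crosstalk-free linear time-invariant decoders for every $N\ge3$. For $N=2$, which is also the case of a phase-encoded qubit, the optimum is one. Any fixed fractional guard time makes the key rate linear in $N$, and the tolerance to time misalignment does not shrink with $N$. We also show that the largest crosstalk-free passive multiplexing gain, over all shapes of the laser pulse, is $(N+1)/4+O(1/N)$.
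\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} core links of a trusted-node quantum network have to supply key to many users at once, which calls for running quantum key distribution (QKD) channels in parallel. Bahrani, Razavi, and Salehi proposed all-optical orthogonal frequency division multiplexing (OFDM) for this purpose \cite{BRS}. They found that the usual passive optical discrete Fourier transform (ODFT) circuit \cite{Hillerkuss}, followed by time gating, has efficiency $1/N$ for $N$ subcarriers. The total key rate is then no higher than that of one carrier. They recovered a linear gain with a switch that routes each of the $N$ pulses in a symbol of duration $T$. Both receivers suffer crosstalk once timing errors reach the scale $T/N$.

The same loss appears in high-dimensional time-bin experiments, because the $N$ subcarriers form the Fourier basis of $N$ time bins. An interferometer tree measures this basis exactly, with efficiency $1/N$ \cite{Islam}. Delay loops \cite{Brougham} and the temporal Talbot effect \cite{Widomski} are passive alternatives, but they confuse the basis states with nonzero probability. A recent multimode-fiber interferometer again uses only the central output peak \cite{Danese}. Exact measurements of higher efficiency have relied on switches or modulators \cite{Lukens,Bouchard}, even for qubits \cite{Vijayadharan}. A 2026 roadmap accordingly quotes a loss of 3~dB per passive stage, that is, $1/N$ in total \cite{Roadmap}. To our knowledge, $1/N$ is the best error-free passive efficiency reported for these states, and no general upper bound has been given.

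In this paper, we find the optimum. It is $(N+1)/(2N)$ for $N\ge3$, and one for $N=2$. If the symbol is cyclically extended to $B$ periods, the optimum for $N\ge 3$ is $1-(N-1)/(2BN)$, so that the best passive decoder always loses exactly half as much light as the conventional one. We also determine the cost in time. Without guard time, the efficiency $1/N$ cannot be improved. With any fixed fractional guard time, a passive receiver gives a key rate linear in $N$. The largest possible slope is asymptotically one quarter of that of a lossless switch.

Our main decoder makes several back-to-back copies of the received symbol. Wherever two neighboring copies have the same sign, the subcarriers stay orthogonal across their boundary, and the gate can stay open. Energy conservation prevents a lossless circuit from giving all copies the same sign, but it allows half of the neighbors to agree. Our upper bound turns this observation into an inequality that holds for every passive decoder.

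Several of our ingredients are classical. The signs form a Golay complementary pair, generated by the Rudin--Shapiro recursion \cite{Golay,Rudin}, and the corresponding optical ladder is known from pulse coding \cite{Marhic}. Our second decoder is an optical form of overlap-add reception \cite{Muquet}. Our phase decoder uses the Hadamard measurement of \cite{Ikuta}, with a different input and readout. It achieves at the receiver what differential-phase-shift QKD achieves by changing the transmitted states \cite{Inoue}. Finally, a cyclic prefix is a known way to widen the sampling window in all-optical OFDM \cite{Hillerkuss,Schroder}. What is new for the cyclic prefix is the proof that it is optimal at a given frame length.

The remaining sections proceed as follows. Section~II defines the signals and the decoders. Section~III derives their efficiencies and states the matching limits. Section~IV treats the key rate, Sec.~V evaluates the formulas, and Sec.~VI concludes. The appendices prove the limits and analyze misalignment.

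\section{System Description}
Let $w=e^{j2\pi/N}$, and call an interval of length $T_c=T/N$ a chip. In Scheme~II of \cite{BRS}, a laser pulse $p(t)$ of unit energy passes through an inverse ODFT circuit. The envelope of subcarrier $k=0,\dots,N-1$ is then
\begin{equation}
u_k(t)=\frac1{\sqrt N}\sum_{l=0}^{N-1}w^{kl}\,p(t-lT_c).
\label{uk}
\end{equation}
For every $p$, we have $\sum_k\|u_k\|^2=N$. The \emph{standard symbol} has $p=p_0$, where $p_0$ is supported in $[0,T_c)$. The \emph{$B$-fold symbol}, with a cyclic prefix of $B-1$ periods, has
\begin{equation}
p(t)=\frac1{\sqrt B}\sum_{b=0}^{B-1}p_0(t-bT).
\label{Bfold}
\end{equation}
It occupies $L=BN$ chips, and $B=1$ gives the standard symbol. Scheme~I of \cite{BRS}, which uses rectangular pulses from $N$ lasers, is obtained by replacing $p_0$ with $T_c^{-1/2}e^{j2\pi kt/T}$ on $[0,T_c)$. Our constructions never require $p_0$ to be the same for all $k$, so they apply to both schemes.

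Symbols are placed in frames of duration $T_f=PT_c$, where $P\ge N$ is an integer. Each subcarrier runs phase-encoded decoy-state BB84. In one round, Alice sends symbols $r$ and $s$ in consecutive frames, with relative phase $\phi_A\in\{0,\pi/2,\pi,3\pi/2\}$. Bob separates the subcarriers with an OFDM decoder, and then applies a phase decoder with setting $\phi_B\in\{0,\pi/2\}$ to each of them.

The conventional ODFT circuit maps an input $x(t)$ to
\begin{equation}
y_m(t)=\frac1N\sum_{n=0}^{N-1}w^{mn}x(t-nT_c),\quad 0\le m<N.
\label{odft}
\end{equation}

\subsection{Decoder I}
Let $M=2^q$ with $q\ge0$, and let $D$ denote a delay by $BT$. The input is split equally between two arms and passes through $q$ stages. Stage $i=0,\dots,q-1$ delays the second arm by $2^iBT$ and mixes the arms on a 50:50 coupler. The two outputs have transfer functions $U_q(D)/\sqrt{2M}$ and $V_q(D)/\sqrt{2M}$, where $U_0=V_0=1$ and
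\begin{equation}
U_{i+1}=U_i+D^{2^i}V_i,\qquad V_{i+1}=U_i-D^{2^i}V_i .
\label{RS}
\end{equation}
Each polynomial $U_q,V_q$ has $M$ coefficients, all equal to $\pm1$. For $M=4$, they are $(+,+,+,-)$ and $(+,+,-,+)$.

Each of the two outputs feeds its own circuit (\ref{odft}), and port $m$ of both circuits belongs to channel $m$. The frame duration is $T_f=MBT$. The case $M=1$ is equivalent to the conventional decoder.

\subsection{Decoder II}
This decoder is meant for the standard symbol with a short guard time, $P=N+G$ with $0\le G\le N$. The input is split into $N$ arms, and arm $n$ is delayed by $nT_c$. Each arm $n<G$ takes a fraction $4/(N+3G)$ of the power, and each other arm takes $1/(N+3G)$. These fractions sum to one.

Each arm $n<G$ also contains a Mach--Zehnder interferometer (MZI), which maps its input $v(t)$ to $[v(t)+v(t-T)]/2$. A coupler with unitary matrix $[w^{mn}/\sqrt N]$ then combines the arms, giving
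\begin{equation}
y_m(t)=\frac1{\sqrt{N(N+3G)}}\sum_{n=0}^{P-1}w^{mn}x(t-nT_c).
\label{ola}
\end{equation}

\subsection{Phase Decoder}
Let $K\ge2$ be a power of two, and let $W$ be a $K\times K$ Hadamard matrix with entries $\pm1$. The input is split equally into $K$ arms. Arm $n=0,\dots,K-1$ applies a delay $nT_f$ and then a phase $n\phi_B$. A coupler with matrix $W/\sqrt K$ leads to $K$ detectors.

A round lasts $K$ frames, of which the first two carry $r$ and $s$. For $K=2$, this is Bob's usual MZI. The setting $\phi_B$ changes only between rounds. With Decoder~I, both ports of a channel have a phase decoder, with the same $\phi_B$.

\section{Quantum Analysis}
Alice's states are mixtures of coherent states. A passive linear circuit with vacuum at its unused inputs maps a coherent state to the coherent state with the classically transformed amplitude. The photocounts at an output $y(t)$ are therefore Poisson with rate $|y(t)|^2$. For a single-photon input, the same quantity is the detection probability density. It is thus enough to propagate $x(t)=\sum_k\alpha_ku_k(t)$. In this section, components are ideal and there is no misalignment.

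Let $\tilde u_k$ be the $T$-periodic extension of the $B$-fold symbol $u_k$. It satisfies
\begin{equation}
\tilde u_k(t-T_c)=w^{-k}\tilde u_k(t),\qquad
\int_t^{t+T_c}|\tilde u_k|^2=\frac1L
\label{tilde}
\end{equation}
for all $t$. We write $\eta_g$ for the fraction of a subcarrier's energy that falls in its gates.

\subsection{Decoder I}
Call a maximal string of equal signs in $U_q$ or $V_q$ a \emph{run}. By induction on (\ref{RS}),
\begin{equation}
U_q(D)U_q(D^{-1})+V_q(D)V_q(D^{-1})=2M .
\end{equation}
The coefficient of $D$ on the left is the sum of the products of neighboring signs, and it must vanish. Hence exactly $M-1$ of the $2(M-1)$ neighboring pairs have opposite signs. There are therefore $M+1$ runs, and their lengths $\lambda$ sum to $2M$.

Consider a run that starts at time $t_0$, a multiple of $BT$. On $[t_0,t_0+\lambda BT)$, its copies of the symbol join into the waveform $\pm(2M)^{-1/2}\sum_k\alpha_k\tilde u_k(t)$. We open a gate for
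\begin{equation}
t_0+(N-1)T_c\le t<t_0+\lambda LT_c .
\label{gateI}
\end{equation}
All $N$ samples in (\ref{odft}) then lie inside the run, and (\ref{tilde}) gives
\begin{align}
y_m(t)&=\frac{\pm1}{\sqrt{2M}}\sum_k\alpha_k\tilde u_k(t)\,
\frac1N\sum_{n=0}^{N-1}w^{(m-k)n}\nonumber\\
&=\frac{\pm\alpha_m}{\sqrt{2M}}\,\tilde u_m(t).
\label{outI}
\end{align}
No other subcarrier contributes. Other frames do not contribute either, since their copies lie outside $[0,MBT)$.

The gate lasts $\lambda L-N+1$ chips, and each chip carries a fraction $1/(2ML)$ of the energy. Summing over the runs gives
\begin{equation}
\eta_g^{\rm I}=1-\frac{M+1}{2M}\cdot\frac{N-1}{BN}.
\label{etaI}
\end{equation}
For the standard symbol, this equals $1/N$ at $M=1$ and $(N+3)/(4N)$ at $M=2$. It tends to $(N+1)/(2N)$ as $M$ grows. A single added stage thus keeps the efficiency above $1/4$ for every $N$.

\subsection{Decoder II}
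Here, the gate is $(N-1)T_c\le t<PT_c$. The $P$ samples in (\ref{ola}) then include all $N$ chips of the symbol. They lie in $[-GT_c,PT_c)$, which contains no part of another symbol. The nonzero terms have $N$ consecutive values of $n$, so the same geometric sum as in (\ref{outI}) gives
\begin{equation}
y_m(t)=\sqrt{\frac N{N+3G}}\;\alpha_m\tilde u_m(t).
\label{outII}
\end{equation}
Integrating over the $G+1$ chips of the gate, we obtain
\begin{equation}
\eta_g^{\rm II}=\frac{G+1}{N+3G}.
\label{etaII}
\end{equation}
This stays bounded away from zero for any fixed $G/N>0$.

\subsection{Phase Decoder}
Let $y^{(r)}$ and $y^{(s)}$ be the gated waveforms of one channel in frames $0$ and $1$, each measured from the start of its frame. Output frame $\ell$ depends on input frames $\ell-K+1,\dots,\ell$. For $1\le\ell\le K-1$, these include $r$ and $s$, but no symbol of another round. The amplitude at detector $i$ is then
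\begin{equation}
d_{i,\ell}=\frac{W_{i,\ell-1}e^{j(\ell-1)\phi_B}}{K}
\left[y^{(s)}+\epsilon_{i,\ell}\,e^{j\phi_B}y^{(r)}\right],
\end{equation}
where $\epsilon_{i,\ell}=W_{i,\ell}W_{i,\ell-1}$. Bob records this sign as his bit. He discards output frame $0$ of every round.

The columns of $W$ are orthogonal, so each sign occurs for $K/2$ detectors in each of the $K-1$ frames. Therefore,
\begin{equation}
\sum_{\epsilon_{i,\ell}=\pm1}|d_{i,\ell}|^2=
\Big(1-\frac1K\Big)\left|\frac{y^{(s)}\pm e^{j\phi_B}y^{(r)}}{\sqrt2}\right|^2 .
\label{phase}
\end{equation}
This is the ideal BB84 measurement with efficiency $1-1/K$. The 3~dB loss of the usual MZI can thus be made arbitrarily small without a switch.

\subsection{Limits of Passive Decoding}
A \emph{passive decoder} is any finite or countable family of linear time-invariant filters $H_i$, acting on the one input mode, such that
\begin{equation}
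\sum_i\|H_ix\|^2\le\|x\|^2\quad\text{for all }x\in L^2(\mathbb R).
\label{passive}
\end{equation}
This covers interferometers with arbitrary delays, resonators, gratings, and dispersive elements. Each port $i$ has disjoint measurable sets of times $\mathcal G_{i,0},\dots,\mathcal G_{i,N-1}$, and a click in $\mathcal G_{i,k}$ is assigned to subcarrier $k$. The efficiency is
\begin{equation}
\eta_g=\frac1N\sum_{i,k}\int_{\mathcal G_{i,k}}|(H_iu_k)(t)|^2\,dt .
\label{etadef}
\end{equation}

The decoder is \emph{crosstalk-free} if $(H_iu_{k'})(t)=0$ almost everywhere on $\mathcal G_{i,k}$ whenever $k'\ne k$. It is \emph{crosstalk-free at frame length $P$} if, in addition, $(H_iu_{k'})(t+\ell PT_c)=0$ there for all $k'$ and all integers $\ell\neq0$.

\begin{theorem}
\label{T1}
Let $N\ge3$, let $p$ in (\ref{uk}) be any unit-energy pulse, and put $\rho=\mathrm{Re}\int p^*(t)p(t-T)\,dt$. Every crosstalk-free passive decoder satisfies
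\begin{equation}
\eta_g\le\frac{N+1}{2N}+\frac{N-1}{2N}\,\rho .
\label{bound1}
\end{equation}
For the $B$-fold symbol,
\begin{equation}
\sup\eta_g=1-\frac{N-1}{2BN},
\label{sup}
\end{equation}
which is $(N+1)/(2N)$ for the standard symbol. For the standard symbol with $N=2$, the supremum is instead one.
\end{theorem}

\begin{theorem}
\label{T2}
Let $P\ge N\ge2$, and let $p$ be any unit-energy pulse. Every passive decoder that is crosstalk-free at frame length $P$ satisfies
\begin{equation}
\eta_g\le1-\frac{N-1}{P}.
\label{bound2}
\end{equation}
A suitable pulse and decoder attain this bound whenever $N$ divides $P$.
\end{theorem}

Inequalities (\ref{bound1}) and (\ref{bound2}) are proved in Appendix~A. The remaining claims follow from our constructions. The $B$-fold symbol has $\rho=(B-1)/B$, so (\ref{bound1}) equals the right side of (\ref{sup}), which (\ref{etaI}) approaches as $M\to\infty$. For $N=2$, the phase decoder with unit delay $T_c$ and $\phi_B=0$ separates $u_0$ and $u_1$ with efficiency $1-1/K$. Finally, (\ref{etaI}) with $M=1$ and $B=P/N$ attains (\ref{bound2}).

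At $P=N$, Theorem~\ref{T2} gives $\eta_g\le1/N$. The loss found in \cite{BRS} is therefore unavoidable for back-to-back symbols. The theorem also shows that Decoder~II is within a factor $(N+3G)/(N+G)$ of optimal, and that the phase decoder is optimal for its round length.

\section{Key Rate Analysis}
We use efficient BB84 in the limit of long keys and infinitely many decoy states, as in \cite{BRS}. Every channel chooses its bits, bases, intensities, and random global phases independently. The signals and data of the other channels may then be given to the eavesdropper, and the key rates of the channels add.

The standard security proof requires of the receiver that, for every input state, the probability of a detection be independent of the basis \cite{Koashi,Lim}. This needs checking here, because an eavesdropper can inject light into the guard times.

Everything before the phase shifters is independent of $\phi_B$ and can be regarded as part of the channel. The rest acts at each instant as a unitary on $K$ spatial modes. We assume that all $K$ outputs go to identical threshold detectors with identical gates. The no-click operator then depends only on the total photon number in the gated modes, which this unitary preserves. The requirement is thus met, provided that conflicting clicks are kept and assigned a random bit.

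The decoy-state bound \cite{LMC} now gives the total key rate
\begin{equation}
R\ge\frac{N}{KT_f}\big\{Q_1[1-h(e_1)]-fQ_\mu h(E_\mu)\big\},
\end{equation}
where $h$ is the binary entropy and $f$ is the error correction inefficiency. In the channel model of \cite{BRS},
\begin{align}
Q_\mu&=1-(1-Y_0)e^{-\eta\mu},\nonumber\\
E_\mu Q_\mu&=Y_0/2+e_d(1-e^{-\eta\mu}),\nonumber\\
Q_1&=Y_1\mu e^{-\mu},\qquad e_1Y_1=Y_0/2+e_d\eta,
\end{align}
with $Y_1=\eta+(1-\eta)Y_0$. Here, $\mu\le1$ is the signal intensity and $e_d$ is the phase stability error. The transmissivity is $\eta=\eta'\eta_g(1-1/K)$, where $\eta'$ accounts for path loss, excess component loss, and detector efficiency.

Since there is no crosstalk, the background yield $Y_0$ is due to dark counts alone. A channel has at most $2K$ detectors, each open for at most $K-1$ frames per round. With dark count rate $\gamma_{\rm dc}$, we get $Y_0\le2K(K-1)T_f\gamma_{\rm dc}$.

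Put $\xi=Y_0/(\eta\mu)$. We have $Y_1\ge\eta$ and $\eta\mu/2\le Q_\mu\le\eta\mu(1+\xi)$. It follows that $e_1$ and $E_\mu$ are both at most $\bar e=e_d+\xi$. For $\bar e\le1/2$, this yields
\begin{align}
R&\ge\frac{K-1}{K^2}\,\frac{\eta'F}{T}\,\Gamma,\qquad
\Gamma=\frac{N\eta_gT}{T_f},\label{rate}\\
F&=\mu\big\{e^{-\mu}[1-h(\bar e)]-f(1+\xi)h(\bar e)\big\}.\nonumber
\end{align}

We call $\Gamma$ the multiplexing gain. To first order in $\eta$, and without dark counts, it is the key rate relative to a single carrier with frame duration $T$ and the same $\eta'$ and $K$. Its value is
\begin{equation}
\Gamma=\begin{cases}
1,&\text{conventional decoder},\\[2pt]
\dfrac{N^2(G+1)}{(N+G)(N+3G)},&\text{Decoder II},\\[8pt]
(N+3)/8,&B=1,\ M=2,\\[2pt]
(N+1)/4,&B=2,\ M=1.
\end{cases}
\label{gains}
\end{equation}
Fix $T$, $K$, $\eta'$, and $G/N>0$. In the last three cases, $\eta_g$ is bounded below and $Y_0$ is bounded above, uniformly in $N$. If $F>0$ at the resulting upper bound on $\xi$, the key rate grows linearly in $N$.

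Conversely, Theorem~\ref{T2} gives, for every pulse and every $P$,
\begin{equation}
\Gamma\le\frac{N^2}{P}\Big(1-\frac{N-1}{P}\Big)
\le\frac{N+1}{4}+\frac1{4(N-1)}.
\label{gainbound}
\end{equation}
The second step uses $x(1-x)\le1/4$ with $x=(N-1)/P$. The last case of (\ref{gains}) is thus optimal to within $1/[4(N-1)]$.

Now suppose that subcarrier $k$ has an unknown delay $\tau_k$, common to $r$ and $s$, with $|\tau_k|\le a<T/2$. Appendix~B shows that trimming the gates keeps the crosstalk exactly zero, while Decoder~I retains
\begin{equation}
\eta_g\ge\Big(1-\frac{2a}{T}\Big)\times
\begin{cases}(M-1)/(2M),&B=1,\\ 1/2,&B=2,\ M=1.\end{cases}
\label{robust}
\end{equation}
These bounds do not depend on $N$, so the linear scaling survives. In contrast, both decoders of \cite{BRS} have crosstalk by the time the delay reaches one chip, $T/N$.

\section{Numerical Results}
All values in this section are direct evaluations of the closed-form expressions in this paper. No simulation or experiment is involved.

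\begin{table}[t]
\caption{Crosstalk-free efficiency $\eta_g$ for the standard symbol}
\label{tab1}
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Decoder & $T_f/T$ & $N=4$ & $N=16$ & $N=64$\\ \hline
Conventional & 1 & 0.250 & 0.063 & 0.016\\
II, $G=N/4$ & 1.25 & 0.286 & 0.179 & 0.152\\
I, $M=2$ & 2 & 0.438 & 0.297 & 0.262\\
I, $M=8$ & 8 & 0.578 & 0.473 & 0.446\\
Limit, Theorem~\ref{T1} & -- & 0.625 & 0.531 & 0.508\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab1} lists the efficiencies for the standard symbol. With three stages, Decoder~I improves on the conventional decoder by a factor of about $7.6$ at $N=16$ and $28.6$ at $N=64$.

The entries are also the success probabilities of an unambiguous Fourier-basis measurement on an $N$-dimensional time-bin state. If such a decoder is used in only one basis of a high-dimensional protocol, the security argument of Sec.~IV does not apply. Basis-dependent detection must then be treated separately \cite{Grasselli}.

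\begin{table}[t]
\caption{Multiplexing gain $\Gamma$ without misalignment}
\label{tab2}
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Setup & $N=4$ & $N=16$ & $N=64$\\ \hline
Passive decoder of \cite{BRS} & 1 & 1 & 1\\
Decoder II, $G=N/4$ & 0.91 & 2.29 & 7.77\\
Decoder I, $B=1$, $M=2$ & 0.88 & 2.38 & 8.38\\
Cyclic prefix, $B=2$, $M=1$ & 1.25 & 4.25 & 16.25\\
Passive bound (\ref{gainbound}) & 1.33 & 4.27 & 16.25\\
Switch of \cite{BRS}, 2~dB loss & 2.52 & 10.1 & 40.4\\ \hline
\end{tabular}
\end{table}

Table~\ref{tab2} includes the cost of the longer frames. To check that dark counts are negligible, take the parameters of \cite{BRS}: $T=100$~ps, $\mu=0.48$, $\eta'=0.03$, and $\gamma_{\rm dc}=10^{-7}$~ns$^{-1}$. For $K=2$, $T_f\le2T$, and $\eta_g\ge0.15$, we find $\xi<10^{-4}$, far below $e_d=0.005$.

The two tables favor different designs. Large $M$ and $K$ are useful when the symbol is fixed and the repetition rate is limited by the source or the electronics. When Alice can extend the symbol and time is the scarce resource, the cyclic prefix with $K=2$ is preferable.

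A well-aligned switch still gives the highest rate, but its advantage shrinks with misalignment. For $N=16$ and delays uniform within $\pm4$~ps, \cite{BRS} reports a gain of more than four. The cyclic prefix gives $15/4$ at this point, by (\ref{trim}). At $\pm10$~ps, which exceeds a whole chip, it still gives $13/4$ for $N=16$ and $13$ for $N=64$.

\section{Conclusions}
We determined how efficiently a passive circuit can separate OFDM subcarriers without crosstalk. For the standard symbol, the optimum is $(N+1)/(2N)$ for $N\ge3$ and one for $N=2$, compared with the previous value of $1/N$. A passive OFDM-QKD receiver can therefore deliver a key rate linear in $N$, with a timing tolerance set by the symbol duration. The price is guard time, which we proved to be necessary, and which limits the multiplexing gain to $(N+1)/4+O(1/N)$.

Our upper bounds concern signals of the form (\ref{uk}) and exactly zero crosstalk. They do not restrict receivers that accept some crosstalk or that use coherent detection. We also absorbed excess loss into $\eta'$, although in practice it grows with circuit depth. The optimal trade-off between efficiency and nonzero crosstalk remains open.

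\appendices
\section{Proofs of the upper bounds}
We first reduce the problem to sequences. For a port $i$ and an offset $\theta\in[0,T_c)$, define
\begin{equation}
z_n=(H_ip)(\theta+nT_c),\qquad n\in\mathbb Z .
\end{equation}
This sequence is square summable for almost every $\theta$. By linearity and time invariance,
\begin{equation}
(H_iu_k)(\theta+nT_c)=\frac1{\sqrt N}\sum_{l=0}^{N-1}w^{kl}z_{n-l}.
\label{window}
\end{equation}
As a function of $k$, this is the unitary Fourier transform of the \emph{window} $(z_{n-N+1},\dots,z_n)$ ending at $n$.

Call a window \emph{pure} if $z_\nu=cw^{k\nu}$ throughout it, for some $k$ and some $c\ne0$. Suppose that $\theta+nT_c\in\mathcal G_{i,k}$ for a crosstalk-free decoder. Then only the $k$th value in (\ref{window}) can be nonzero. The window is therefore zero or pure, and that value has squared modulus $N|z_n|^2$. Hence
\begin{equation}
\eta_g\le\sum_i\int_0^{T_c}S(z)\,d\theta,
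\label{reduce}
\end{equation}
where $S(z)$ is the sum of $|z_n|^2$ over the endpoints $n$ of all pure windows.

\subsection{Proof of (\ref{bound1})}
\begin{lemma}
For $N\ge3$ and every square-summable $z$,
\begin{equation}
S(z)\le\frac1N\sum_n|z_n|^2+\frac{N-1}{4N}\sum_n|z_n+z_{n-N}|^2 .
\label{lemma}
\end{equation}
\end{lemma}
\begin{IEEEproof}
Call a maximal integer interval of length at least $N$ on which $z_n=cw^{kn}$, with $c\neq0$, a \emph{segment}. Segments are finite because $z$ is square summable. Two consecutive entries determine $c$ and $k$, so distinct segments share at most one index. In particular, each pure window lies in exactly one segment.

A shared index is the last index of one segment and the first of another. We call it a \emph{joint}. The two segments at a joint have different values of $k$, since otherwise they would merge. Distinct joints are at least $N-1$ apart.

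A segment of length $\Lambda$ contains $\Lambda-N+1$ pure windows. It also contains $\Lambda-N$ index pairs $(n-N,n)$, each with $|z_n+z_{n-N}|^2=4|c|^2$. Its contribution to $S(z)$ is
\begin{equation}
(\Lambda-N+1)|c|^2=\frac{\Lambda|c|^2}{N}
+\frac{N-1}{4N}\,(\Lambda-N)\,4|c|^2 .
\label{identity}
\end{equation}
This is exactly the part of the right side of (\ref{lemma}) that comes from the indices and pairs inside the segment.

When we sum (\ref{identity}) over all segments, no pair is counted twice. The only indices counted twice are the joints. It remains to cover an excess of $|z_\nu|^2/N$ at each joint $\nu$.

Let $k\ne k'$ belong to the segments to the left and right of $\nu$. Consider the pairs $(\nu+l-N,\nu+l)$ for $1\le l\le N-1$. Each has $\nu$ strictly between its indices, so none lies inside a segment. None is associated with two joints, since only $N-1$ indices lie strictly between its ends. These pairs are therefore still unused, and they contribute
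\begin{equation}
|z_\nu|^2\sum_{l=1}^{N-1}|w^{kl}+w^{k'l}|^2=(2N-4)|z_\nu|^2
\end{equation}
to the last sum in (\ref{lemma}). Here we used that the sum from $l=0$ is $2N$, and that its first term is $4$. Finally,
\begin{equation}
\frac{N-1}{4N}(2N-4)=\frac{(N-1)(N-2)}{2N}\ge\frac1N
\end{equation}
for $N\ge3$, so the excess is covered.
\end{IEEEproof}

Let $p_+(t)=p(t)+p(t-T)$, so that $\|p_+\|^2=2+2\rho$. Substituting (\ref{lemma}) into (\ref{reduce}), and applying (\ref{passive}) to the inputs $p$ and $p_+$, we obtain
\begin{align}
\eta_g&\le\frac1N\sum_i\|H_ip\|^2+\frac{N-1}{4N}\sum_i\|H_ip_+\|^2\nonumber\\
&\le\frac1N+\frac{N-1}{2N}(1+\rho).
\end{align}
This is (\ref{bound1}).

\subsection{Proof of (\ref{bound2})}
Suppose that the decoder is crosstalk-free at frame length $P$. If the window ending at $n$ is gated, then all $N$ values in (\ref{window}) vanish at $n+P$. The window ending at $n+P$ is therefore zero. Call a pure window with this property \emph{usable}. Then (\ref{reduce}) holds with $S(z)$ restricted to usable windows.

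Link two usable windows if they overlap. Each connected group covers an interval $J$, and different groups cover disjoint intervals. On $J$, the modulus $|z_n|$ has a constant value $|c|>0$, so $J$ is finite. If $\nu$ is the first index of $J$, then $z_{\nu+P}=0$. Hence $|J|\le P$.

The group has at most $|J|-N+1$ windows, so it contributes at most
\begin{equation}
(|J|-N+1)|c|^2\le\Big(1-\frac{N-1}{P}\Big)\sum_{n\in J}|z_n|^2 .
\end{equation}
Summing over groups and ports, integrating over $\theta$, and using $\sum_i\|H_ip\|^2\le1$ proves (\ref{bound2}).

\section{Passive decoding with misalignment errors}
Let the input be $\sum_k\alpha_ku_k(t-\tau_k)$, with $|\tau_k|\le a$. Put $\kappa=\lceil2a/T_c\rceil$, and remove $\kappa T_c/2\ge a$ from each end of every gate. Gates that become empty are dropped.

If $t$ lies in a trimmed gate, then $t-\tau$ lies in the original gate for every $|\tau|\le a$. By time invariance, each delayed symbol contributes at $t$ what the undelayed symbol contributes at $t-\tau$. Other subcarriers and other frames therefore still contribute zero. Equations (\ref{outI}) and (\ref{outII}) hold with $\tilde u_m(t)$ replaced by $\tilde u_m(t-\tau_m)$. The gated waveforms of $r$ and $s$ keep a common shape, so their interference in (\ref{phase}) is unaffected.

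Each trimmed gate lasts an integer number of chips. By (\ref{tilde}), the energy in it does not depend on $\tau_m$. Writing $(x)_+=\max(x,0)$, we obtain
\begin{align}
\eta_g^{\rm I}&=\frac1{2MBN}\sum_{\rm runs}(\lambda BN-N+1-\kappa)_+,\nonumber\\
\eta_g^{\rm II}&=\frac{(G+1-\kappa)_+}{N+3G}.
\label{trim}
\end{align}

Since $\kappa\le2aN/T+1$, each term in the sum is at least $N(\lambda B-1-2a/T)_+$. For $B=1$, this is at least $N(\lambda-1)(1-2a/T)$, and
\begin{equation}
\sum_{\rm runs}(\lambda-1)=2M-(M+1)=M-1 .
\end{equation}
This gives the first case of (\ref{robust}). For $B=2$ and $M=1$, there are two runs with $\lambda=1$, which gives the second.

\end{document}
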